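\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem*{MainThm*}{Main Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem*{Que*}{Question}

\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\Spec}{Spec}\dmo{\Proj}{Proj}\dmo{\Spc}{Spc}\dmo{\supp}{supp}
\dmo{\Hom}{Hom}\dmo{\Lie}{Lie}\dmo{\ad}{ad}\dmo{\GL}{GL}
\dmo{\soc}{soc}\dmo{\pr}{pr}
\nc{\sHom}{\underline{\Hom}}
\nc{\stmod}{\text{-}\mathrm{stmod}}
\nc{\stlat}{\text{-}\mathrm{stlat}}
\nc{\mmod}{\text{-}\mathrm{mod}}
\nc{\MMod}{\text{-}\mathrm{Mod}}
\nc{\HH}{\mathrm{H}}\nc{\Hh}{\widehat{\mathrm{H}}}
\nc{\Ga}{\mathbb{G}_{a(r)}}\nc{\bbP}{\mathbb{P}}\nc{\bbZ}{\mathbb{Z}}
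\nc{\fg}{\mathfrak{g}}\nc{\ft}{\mathfrak{t}}\nc{\fz}{\mathfrak{z}}\nc{\fm}{\mathfrak{m}}
\nc{\cH}{\mathcal{H}}\nc{\cK}{\mathcal{K}}\nc{\cO}{\mathcal{O}}\nc{\cP}{\mathcal{P}}
\nc{\cQ}{\mathcal{Q}}\nc{\cR}{\mathcal{R}}\nc{\cZ}{\mathcal{Z}}

\begin{document}

\title[Separable rings over finite group schemes]
{Separable commutative rings in the stable module category of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group scheme over any field, with arbitrary group of
components. We prove that the separable commutative ring-objects in its stable
module category are exactly the \'etale algebras with a $G$-action, as soon as
the identity component of $G$ is not of multiplicative type. We also prove that
the projective support variety of every finite group scheme over an
algebraically closed field is simply connected, unless it is empty.
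\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An algebra is \emph{separable}, in the sense of Auslander and
Goldman~\cite{AG}, if its multiplication has a bimodule section. This condition
can be read in any tensor category. In a tensor-triangulated category, a
commutative separable ring-object is called a \emph{tt-ring}, and tt-rings play
the part of \'etale morphisms. We determine them in the representation theory of
finite group schemes (Theorem~\ref{thm:main}):

\begin{MainThm*}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite group scheme
over $k$ whose identity component $G^0$ is not of multiplicative type. Then
passage to the stable category is an equivalence from the category of finite
\'etale $k$-algebras with a $G$-action to the category of tt-rings in
$kG\stmod$. In particular, if $k$ is separably closed, every tt-ring is
isomorphic to $k(G/H_1)\times\cdots\times k(G/H_n)$ for some subgroups
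$G^0\le H_i\le G$.
\end{MainThm*}

Here $k(G/H)$ is the ring of functions on the finite set $G/H$.

The comparison with \'etale morphisms rests on two results. Modules over a
tt-ring form a tensor-triangulated category again~\cite{Bal11}, and
Neeman~\cite{Nee} showed that in the derived category of a noetherian scheme all
tt-rings come from \'etale morphisms and localizations. For a finite group $G$,
Balmer~\cite{Bal15} identified restriction to a subgroup $H$ with extension of
scalars along $k(G/H)$, and he asked whether the stable category contains any
tt-rings besides products of these. Balmer and Carlson~\cite{BC} proved that it
does not when $G$ is a cyclic $p$-group. Naumann and Pol~\cite{NP} then treated
groups of $p$-rank one. Mathew~\cite[\S\,9]{Mat} computed the Galois group of
the stable category of any finite group, which accounts for the tt-rings of
constant degree.

All of this work concerns constant groups. Restricted Lie algebras and Frobenius
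kernels have stable categories too, and so do their extensions by finite groups.
Balmer's question makes sense for all of them.

\begin{Que*}
Let $G$ be a finite group scheme. Does every tt-ring in $kG\stmod$ come from an
\'etale algebra with a $G$-action?
\end{Que*}

There is a good reason to doubt it. Every finite \'etale covering of the support
variety $\cP(G)=\Proj\HH^*(G,k)$ produces a tt-ring, and these varieties are
often singular and reducible. Nevertheless the Main Theorem answers the Question
positively, with no condition on the rank, the height, the prime or the
group $G/G^0$. Its hypothesis says only that $G$ contains a copy of $\alpha_p$
over the algebraic closure. For a restricted Lie algebra that is not a torus,
over an algebraically closed field, it says that the only tt-rings are the
products $k\times\cdots\times k$.

When $G^0$ is of multiplicative type, we prove that $G$ and $G/G^0$ have the
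same tt-rings. This reduces the remaining case to \'etale group schemes, whose
tt-rings we do not classify here.

The coverings just mentioned turn out not to exist. This statement needs no
hypothesis on $G^0$ (Theorem~\ref{thm:support}):

\begin{Thm*}
Let $G$ be a finite group scheme over an algebraically closed field of
characteristic $p$. If $\cP(G)$ is not empty, then it is simply connected.
\end{Thm*}

That $\cP(G)$ is connected goes back to Carlson~\cite{Car}. The theorem can be
compared with Webb's conjecture, proved by Symonds~\cite{Sym}, that the orbit
space of the $p$-subgroup complex is contractible.

Our argument is organized around the variety $W$ of subgroups of $G$ isomorphic
to $\alpha_p$. It plays the role of the poset of $p$-subgroups of a finite
group, with the difference that it is \emph{always} simply connected. We prove
this in Section~\ref{se:nullcone}, by comparing $W$ with the variety of all
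nilpotent elements of $\Lie G$, which is a complete intersection by a theorem of
Premet. The comparison imitates Quillen's use of conically contractible
fibers~\cite{Qui78}. In Section~\ref{se:additive} we prove the Main Theorem for
the groups $H\times\Ga$, by showing that every tt-ring can be graded. As in
\cite[\S\,4]{BC}, the aim there is to see that a normal subgroup acts trivially
on a representative without projective summands. In Section~\ref{se:general} we
glue these local answers over a projective variety of subgroups, similar to the
varieties of elementary subalgebras of~\cite{CFP}. Simple connectivity of $W$ is
what makes the gluing possible.

We write $kG$ for the dual of the coordinate algebra of $G$, and $kG\stmod$ for
the category of finite dimensional $kG$-modules modulo maps that factor through
projectives. Tate cohomology is $\Hh^n(G,M)=\sHom(\Omega^nk,M)$. Subgroups are
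closed subgroup schemes. \emph{Unless we say otherwise, $k$ is algebraically
closed of characteristic $p>0$.} Then $G=G^0\rtimes\pi$ with $\pi=G(k)$.

\section{Separable ring-objects}\label{se:basics}

We collect what we need about supports, and then show that tt-rings admit no
deformations. The principle behind this is classical for separable algebras;
see~\cite{Ram} for its homotopical forms.

A ring-object $(A,\mu,u)$ is \emph{separable} if there is
$\sigma:A\to A\otimes A$ with $\mu\sigma=1$ and
$\sigma\mu=(\mu\otimes A)(A\otimes\sigma)=(A\otimes\mu)(\sigma\otimes A)$. If
$A$ is commutative, then $\sigma u$ is an idempotent of $A\otimes A$, and $\mu$
identifies the corresponding factor with $A$. For a finite $\pi$-set $X$, the
ring of functions $k^X$ is a tt-ring in $kG\stmod$.

\begin{Rem}\label{rem:supp}
We use the following facts from \cite{FP05,FP07,Sus,BIKP}. The spectrum of
$kG\stmod$ is $\cP(G)$, and supports are the cohomological ones. So a module
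with empty support is projective. The support of the restriction of a module to
$H\le G$ is the preimage of its support under $\cP(H)\to\cP(G)$. Every closed
point of $\cP(G)$ lies in the image of $\cP(H)$ for some \emph{elementary}
subgroup $H\simeq\Ga\times(\bbZ/p)^s$, with $r,s\ge0$.
\end{Rem}

\begin{Rem}\label{rem:mod}
Let $A$ be a tt-ring in $\cK=kG\stmod$. The $A$-modules in $\cK$ form a rigid,
idempotent-complete tensor-triangulated category $A\MMod$, in which every object
is a summand of a free one~\cite{Bal11,Bal14}. The endomorphism ring of its unit
is $\Hh^0(G,A)$. Put $Y_A=\Spc(A\MMod)$. There is a continuous map
$\varphi:Y_A\to\cP(G)$ with $\supp(A\otimes N)=\varphi^{-1}(\supp N)$.

Suppose that $Y_A=Y_1\sqcup Y_2$ with $Y_1$ and $Y_2$ closed. By
\cite[Thm.\,2.11]{Bal07} there is an idempotent of $\Hh^0(G,A)$ that acts as $1$
on the modules supported in $Y_1$ and as $0$ on those supported in $Y_2$.

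For $U\subseteq\cP(G)$ open, let $\cK(U)$ be the idempotent-completed
localization of $\cK$ to $U$. Then $\varphi^{-1}(U)$ is the spectrum of the
category of $A$-modules in $\cK(U)$. Indeed, the free-forgetful adjunction
passes to the Verdier quotients, so that localizing and forming $A$-modules give
the same morphisms between free modules in either order.
\end{Rem}

The next lemma is the analogue for group schemes of a step in \cite[\S\,4]{BC}.
It holds over any field.

\begin{Lem}\label{lem:infl}
Let $N\lhd G$ and suppose that $k$ is not a projective $kN$-module. Then
inflation $k(G/N)\mmod\to kG\stmod$ is a fully faithful tensor functor.
\end{Lem}

\begin{proof}
It is clearly full. Since $\Hh^0(N,k)=k$, a non-zero map between modules with
trivial $N$-action is non-zero in $kN\stmod$, hence in $kG\stmod$.
\end{proof}

\begin{Lem}\label{lem:der}
Let $A$ be a commutative separable ring-object in a $k$-linear tensor category.
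\begin{enumerate}[\rm(a)]
\item Every derivation $\partial:A\to A$ is zero.
\item If $A=\bigoplus A_\gamma$ is a ring grading with finitely many terms,
indexed by $\bbZ$ or by a finite abelian $p$-group, then $A_\gamma=0$ for all
$\gamma\ne0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use elements as shorthand for diagrams. Write $\sigma u=\sum a_i\otimes b_i$,
so that $\sum a_ib_i=1$ and $\sum xa_i\otimes b_i=\sum a_i\otimes b_ix$.
Applying $\mu(\partial\otimes A)$ to the last equation gives
$\partial(x)+x\sum\partial(a_i)b_i=\sum\partial(a_i)b_i\,x$. This proves (a).

In (b) we may reduce a $\bbZ$-grading modulo a large power of $p$. So let the
grading group $\Gamma$ be a finite $p$-group. Its group algebra is local, with
nilpotent maximal ideal $\fm$. The multiplicative maps
$f=\sum\pr_\gamma\otimes\gamma$ and $f_0=1_A\otimes1$ from $A$ to
$A\otimes k\Gamma$ agree modulo $\fm$. If they agree modulo $\fm^n$, then the
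coordinates of $f-f_0$ in a basis of $\fm^n/\fm^{n+1}$ are derivations, hence
zero. So $f=f_0$.
\end{proof}

\begin{Def}
Let $R$ be a commutative noetherian $k$-algebra. An \emph{$RG$-lattice} is a
module over $RG=R\otimes kG$ that is finitely generated and projective over $R$.
Modulo maps factoring through projective $RG$-modules, the lattices form a
tensor-triangulated category $RG\stlat$ under $\otimes_R$. The morphisms from
its unit to a lattice $L$ are $\Hh^0(G,L)$.
\end{Def}

\begin{Lem}\label{lem:idem}
Let $A$ be a commutative ring-object in $RG\stlat$.
\begin{enumerate}[\rm(a)]
\item Let $\Lambda$ be a commutative $R$-algebra with an $R$-linear action of
$G$, and let $I$ be a nilpotent $G$-stable ideal. Then
$\Hh^0(G,A\otimes_R\Lambda)\to\Hh^0(G,A\otimes_R\Lambda/I)$ is bijective on
idempotents.
\item The $R$-algebra $C=\Hh^0(G,A)$ is finite. If $\fm$ is a maximal ideal of
$R$ and $\hat R$ is the $\fm$-adic completion, then the maps
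$C\otimes_R\hat R\to C/\fm C\to\Hh^0(G,A/\fm A)$ are bijective on idempotents.
\end{enumerate}
\end{Lem}

\begin{proof}
A stably trivial map of lattices remains so after tensoring over $R$ with any
$RG$-module, so the rings in question are defined and commutative. In (a) we may
assume that $I^2=0$. Then the kernel of our map has square zero, and the
connecting map $\delta$ to $\Hh^1(G,A\otimes_RI)$ is a derivation. An idempotent
$e$ satisfies $(1-2e)\delta(e)=0$, and $(1-2e)^2=1$. So $e$ lies in the image,
and it has a unique idempotent preimage.

For (b), let $P_\bullet$ be a complete resolution of $k$ by finite dimensional
projectives. The complex $\Hom_G(P_\bullet,A)$ consists of finitely generated
$R$-modules and its formation commutes with base change. Hence $C$ is finite,
and $C\otimes_R\hat R=\lim_n\Hh^0(G,A/\fm^nA)$ by the Mittag-Leffler condition.
Now use (a) and Hensel's lemma.
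\end{proof}

Thus the points of $\Spec C$ above $\fm$ correspond to the primitive idempotents
of $\Hh^0(G,A/\fm A)$. In particular, an idempotent of $C$ is determined by its
images in these rings as $\fm$ varies.

\begin{Prop}\label{prop:rigid}
Let $(R,\fm)$ be complete local with residue field $k$. Two tt-rings $A$ and
$A'$ in $RG\stlat$ are isomorphic if their reductions $\bar A$ and $\bar A'$
modulo $\fm$ are isomorphic tt-rings.
\end{Prop}

\begin{proof}
The separability idempotent of $\bar A$, moved along the given isomorphism, cuts
out a factor $\bar D$ of $\bar A\otimes\bar A'$ for which both maps
$\bar A\to\bar D\leftarrow\bar A'$ are invertible. By Lemma~\ref{lem:idem}\,(b)
this idempotent lifts to $A\otimes_RA'$. It splits, because endomorphism rings
of lattices are finite $R$-algebras. We get ring maps $A\to D\leftarrow A'$
whose cones are lattices with projective reduction. Such lattices are projective
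by Nakayama's lemma.
\end{proof}

\section{The restricted nullcone and its coverings}\label{se:nullcone}

In this section $\fg$ is a finite dimensional restricted Lie algebra over $k$,
and
\[
W(\fg)=\{\,[y]\in\bbP(\fg)\mid y^{[p]}=0\,\}.
\]
Recall that $\fg$ is a \emph{torus} if it is abelian and $W(\fg)$ is empty. An
element is \emph{nilpotent} if it is killed by an iterate of the $p$-map.
Varieties may be reducible. A variety is \emph{simply connected} if it is
non-empty and connected and all its finite \'etale coverings are trivial. No
tt-rings appear in this section.

\begin{Thm}\label{thm:nullcone}
If $\fg$ is not a torus, then $W(\fg)$ is simply connected.
\end{Thm}

We need three geometric facts and a theorem of Premet.

\begin{Rem}\label{rem:geom}
(a) If $f$ is a proper morphism with simply connected geometric fibers, then
$f^*$ is an equivalence on finite \'etale coverings \cite[IX, \S\,6]{SGA1}.

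(b) A complete intersection of dimension at least two in a projective space is
simply connected, whatever its singularities \cite[XII, Cor.\,3.5]{SGA2}.

(c) A \emph{cone}, that is, a point or a projective variety that is a union of
lines through one vertex, is simply connected. Indeed, blowing up the vertex
gives a $\bbP^1$-bundle with a section that is contracted to the vertex. Let $F$
be the fiber of a covering at the vertex. By (a), the pull-back of the covering
to the blow-up is the product with $F$. The images of its sheets are disjoint
closed sets, and they trivialize the covering.
\end{Rem}

\begin{Thm}[{Premet \cite[Thm.\,2]{Pre89}, \cite[Thm.\,4.2]{Pre03}}]\label{thm:premet}
Let $n=\dim\fg$ and let $s$ be the maximal dimension of a torus in $\fg$. The
nilpotent elements of $\fg$ are the common zeros of $s$ homogeneous polynomials,
and they form a variety of pure dimension $n-s$.
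\end{Thm}

In particular, $W(\fg)$ is non-empty if $\fg$ is not a torus: take the last
non-zero iterated $p$-th power of a non-zero nilpotent element.

\begin{Lem}\label{lem:central}
Let $\fz\subseteq\fg$ be a central torus. Every $\bar y\in\fg/\fz$ with
$\bar y^{[p]}=0$ has a unique lift $y$ with $y^{[p]}=0$. The projection
$W(\fg)\to W(\fg/\fz)$ is finite and bijective on geometric points.
\end{Lem}

\begin{proof}
We have $(y+z)^{[p]}=y^{[p]}+z^{[p]}$ for $z\in\fz$, and the $p$-map of $\fz$ is
bijective. The map is a linear projection from $\bbP(\fz)$, which does not meet
$W(\fg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nullcone}]
We use induction on $n$ and write $W=W(\fg)$. If the center of $\fg$ contains a
point of $W$, then $W$ is a cone with that vertex. Otherwise the center is a
torus, and if it is non-zero we conclude by Lemma~\ref{lem:central} and
Remark~\ref{rem:geom}\,(a). So we assume that $\fg$ has no center.

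Suppose first that $n-s\ge3$. The variety $N\subseteq\bbP(\fg)$ of nilpotent
elements is simply connected, by Theorem~\ref{thm:premet} and
Remark~\ref{rem:geom}\,(b). Consider the two projections of
\[
I=\{\,(x,y)\in N\times W\mid [x,y]=0\,\}.
\]
The fiber above $y\in W$ is a cone with vertex $y$, since a linear combination
of commuting nilpotent elements is nilpotent. For $x\in N$, let $x'$ be the last
non-zero iterated $p$-th power of $x$. Then $x'\in W$, and $x'$ commutes with
everything that commutes with $x$. So the fiber above $x$ is a cone with vertex
$x'$. By Remark~\ref{rem:geom}, the varieties $N$, $I$ and $W$ have the same
coverings.

Suppose now that $n-s\le2$. Choose a torus $\ft$ of dimension $s$ and a
$\ft$-stable complement $V$, of dimension one or two. We have $\ft\ne0$ by
Engel's theorem, and the weights of $V$ span $\ft^*$, both because $\fg$ has no
center. If $[V,V]=0$, then $V$ is an ideal and $(\ad v)^2=0$ for $v\in V$. So
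$v^{[p]}$ is central, hence zero. As $\fg/V$ is a torus, we get $W=\bbP(V)$.

Otherwise $V$ has a basis $x,x'$ of weights $\alpha\ne0$ and $\beta$, with
$[x,x']\ne0$. Then $\alpha+\beta\in\{0,\alpha,\beta\}$, so $\beta$ is $0$ or
$-\alpha$. Hence $\ft=kh$ with $\alpha(h)=1$. If $\beta=0$, then $[x',x]=cx$ for
some scalar $c$, and $x'-ch$ is central, which is excluded. So $\beta=-\alpha$,
and we may assume that $[x,x']=h$. If $p=2$, then $x^{[2]}$ commutes with $h$
and so lies in $\ft$, whereas $[x^{[2]},x']=[x,h]=x$ is not a multiple of $x'$.
Therefore $p$ is odd, $\fg\simeq\mathfrak{sl}_2$, and $W$ is a smooth conic.
\end{proof}

We also need fixed points. Part (b) below is used only in
Section~\ref{se:support}.

\begin{Prop}\label{prop:fixed}
Suppose that $\fg$ is not a torus.
\begin{enumerate}[\rm(a)]
\item If a finite $p$-group $E$ acts on $\fg$, then $\fg^E$ is not a torus.
\item An automorphism $g$ of $\fg$ of finite order prime to $p$ fixes a point of
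$W(\fg)$.
\end{enumerate}
\end{Prop}

\begin{proof}
In each case, take a counterexample of minimal dimension. It is enough to find a
non-zero central torus stable under the action, because the quotient would be a
smaller counterexample by Lemma~\ref{lem:central}.

In (a), the torus $\fg^E$ is non-zero because $E$ is a $p$-group. Each of its
weight spaces in $\fg$ is $E$-stable, and so meets $\fg^E$ non-trivially. Hence
the only weight is zero and $\fg^E$ is central.

In (b), no eigenvector of $g$ is nilpotent, since its last non-zero iterated
$p$-th power would be a fixed point in $W(\fg)$. By uniqueness of the Jordan
decomposition, every eigenvector is therefore semisimple. In particular the
fixed subalgebra $\ft$ is a torus. Let $x$ be an eigenvector of $g$ that is also
a weight vector for $\ft$. Then $(\ad x)^2\ft=0$, so the elements $x^{[p]^j}$
with $j\ge1$ commute with $\ft$. Being semisimple, $x$ is in their span. So
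$\ft$ is central, and we are done unless $\ft=0$.

In that case $\fg$ is solvable, by Kreknin's theorem on Lie algebras with a
fixed-point-free automorphism of finite order~\cite{Kre}. Let $\fz$ be the
$p$-closure of the last non-zero term of the derived series. It is an abelian
ideal. Its nilpotent elements form a $g$-stable subspace, which must be zero. So
$\fz$ is a torus. For $z\in\fz$, the operator $\ad z$ is semisimple with square
zero. Hence $\fz$ is central.
\end{proof}

\section{The case of an additive direct factor}\label{se:additive}

Let $r\ge1$, and let $\Ga=\Spec k[t]/(t^{p^r})$ be the $r$-th Frobenius kernel
of the additive group. Thus $\mathbb{G}_{a(1)}=\alpha_p$.

\begin{Thm}\label{thm:product}
Let $G=H\times\Ga$, where $H$ is any finite group scheme. Then every tt-ring in
$kG\stmod$ is isomorphic to $k^X$ for some finite $G(k)$-set $X$.
\end{Thm}

We begin with $\alpha_p$. For the cyclic group of order $p$, the corresponding
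step in~\cite{BC} uses symmetric powers. Here we can use a derivation.

\begin{Prop}\label{prop:alpha}
Every tt-ring $A$ in $k\alpha_p\stmod$ is isomorphic to $k^d$ for some $d\ge0$.
\end{Prop}

\begin{proof}
We have $k\alpha_p=k[z]/(z^p)$ with $z$ primitive. So multiplication by $z$ is a
derivation of $A$, and it is stably zero by Lemma~\ref{lem:der}. The stable
endomorphism ring of $k[z]/(z^i)$ is $k[z]/(z^i,z^{p-i})$. Hence $A$ is a sum of
copies of $k$ and $\Omega k$. For $p=2$ these two modules agree.

For $p$ odd, $\Hh^*(\alpha_p,k)$ is the tensor product of $k[x^{\pm1}]$ and an
exterior algebra on a class $\lambda$ of degree one. Take Tate cohomology and
set $x=1$ and $\lambda=0$. On sums of shifts of $k$, this is a tensor functor to
super vector spaces, with $\Omega k$ going to the odd line. The image of $A$ is
supercommutative, so its odd part generates a nilpotent ideal. It is also
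separable as an ordinary algebra, hence semisimple. So its odd part vanishes.

In both cases $A$ is a trivial module. By Lemma~\ref{lem:infl} it is a
commutative separable $k$-algebra, hence a product of copies of $k$.
\end{proof}

Let $B$ be the smooth connected group of automorphisms of $\Ga$ of the form
\[
t\longmapsto a_0t+a_1t^p+\cdots+a_{r-1}t^{p^{r-1}},\qquad a_0\ne0.
\]
The scalars form a maximal torus of $B$. We let $B$ act on $G=H\times\Ga$
through the second factor. We grade $kG$ by placing $kH$ in degree $0$ and the
element dual to $t^j$ in degree $j$. The proof of the next lemma uses the
familiar device of grading a module by means of a torus that fixes its
isomorphism class.

\begin{Lem}\label{lem:grading}
Let $A$ be a tt-ring in $kG\stmod$, represented by a module $M$ without
projective summands.
\begin{enumerate}[\rm(a)]
\item For every $g\in B(k)$, the rings $g^*A$ and $A$ are isomorphic.
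\item There is a $\mathbb Q$-grading $M=\bigoplus M_i$ that makes $M$ a graded
$kG$-module, and for which $\mu$ and $u$ are represented by maps of degree zero.
\item For $i\ne0$, the $kH$-module $M_i$ is projective.
\item Let $K=\mathbb{G}_{a(s)}$ with $1\le s\le r$, and suppose that
$A|_K\simeq k^d$. Then $M=k^d\oplus F$ as graded $kK$-modules, with $k^d$ in
degree zero and $F$ free.
\end{enumerate}
\end{Lem}

\begin{proof}
The pairs $(g,\phi)\in B\times\GL(M)$ with $\phi(\lambda m)=g(\lambda)\phi(m)$
for all $\lambda\in kG$ and $m\in M$ form a closed subgroup scheme. It acts
linearly on $\sHom(M\otimes M,M)\oplus\sHom(k,M)$. Let $\tilde B$ be the
stabilizer of $(\mu,u)$.

Let $R$ be the completed local ring of $B$ at the identity, and let $g\in B(R)$
be the tautological point. The tt-rings $A\otimes R$ and $g^*(A\otimes R)$ in
$RG\stlat$ have the same reduction. By Proposition~\ref{prop:rigid} there is a
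map of lattices $\phi$ between them that is stably a ring isomorphism. Its
reduction is bijective because $M$ has no projective summand, so $\phi$ is
bijective. Thus $(g,\phi)\in\tilde B(R)$. The homomorphism $\tilde B\to B$ is
therefore dominant, hence surjective. This gives (a).

A surjection of affine algebraic groups maps maximal tori onto maximal tori, and
these are all conjugate. So some cocharacter of $\tilde B$ lifts a positive
multiple of the scalar cocharacter of $B$. After rescaling, its weight spaces
give the grading in (b). Part (c) is Lemma~\ref{lem:der}\,(b) for the graded
ring $A|_H$.

For (d), split off graded free $kK$-summands until the complement $M'$ is killed
by the socle of $kK$. Then $M'$ has no projective summand, so it is a trivial
module, isomorphic as a graded space to $\Hh^0(K,A)$. The latter is a finite
dimensional reduced graded algebra, and so it lies in degree zero.
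\end{proof}

\begin{Prop}\label{prop:Gar}
For $G=\Ga$, every tt-ring $A$ in $kG\stmod$ is isomorphic to $k^d$ for some
$d\ge0$.
\end{Prop}

\begin{proof}
Recall from \cite[I.4.27]{Jan} that $\cP(G)$ is a projective space, up to
homeomorphism, with coordinates $x_1,\ldots,x_r\in\HH^2(G,k)$. Here $x_i$ is the
Bockstein of the character $t^{p^{i-1}}$, and it has internal degree $-p^i$. An
element of $B$ as above takes $x_1$ to $\sum a_{i-1}^px_i$. The subgroup
$Z=\mathbb{G}_{a(1)}$ corresponds to the point $o=[1:0:\cdots:0]$.

Grade $M$ as in Lemma~\ref{lem:grading}. By Proposition~\ref{prop:alpha} we have
$A|_Z\simeq k^d$. Let $e_1,\ldots,e_d$ be the primitive idempotents of
$\Hh^0(Z,A)$. By Lemma~\ref{lem:grading}\,(d), for $b>0$ the space $\HH^b(Z,M)$
lies in the single internal degree $-w(b)$, where $w(2j)=pj$ and $w(2j+1)=pj+1$.
Note that $w(b)>p(b-1)/2$. We claim that for large $n$ restriction is an
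isomorphism
\begin{equation}\label{eq:res}
\HH^{2n}(G,M)_{-pn}\overset{\sim}{\longrightarrow}\HH^{2n}(Z,M).
\end{equation}
Consider the graded spectral sequence
$E_2^{a,b}=\HH^a(G/Z,\HH^b(Z,M))\Rightarrow\HH^{a+b}(G,M)$. The augmentation
ideal of $k(G/Z)$ lies in degrees at least $p$. By the bar resolution, the
degrees in $E_2^{a,b}$ are therefore at most $c_b-pa$, where $c_b$ is the top
degree of $\HH^b(Z,M)$. Suppose that $a\ge1$ and $a+b\ge2n$. If $b>0$, this
bound is
\[
-w(b)-pa<-p(b-1+2a)/2\le-pn.
\]
If $b=0$, it is at most $c_0-2pn$, which is less than $-pn$ for large $n$. So
all these terms vanish in degree $-pn$. Finally $G/Z$ acts trivially on
$\HH^{2n}(Z,M)$, which lies in one degree. This proves the claim.

Let $f_j\in\HH^{2n}(G,M)_{-pn}$ restrict to $x_1^ne_j$. By \eqref{eq:res} for
$n$ and for $2n$, we have
\[
\textstyle\sum_jf_j=x_1^n\qquad\text{and}\qquad f_if_j=\delta_{ij}\,x_1^nf_j.
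\]
The map $(f_1,\ldots,f_d):(\Omega^{2n}k)^d\to M$ is a stable isomorphism over
$Z$. So the support of its cone does not contain $o$. This support is closed,
and it is stable under the torus because the cone can be graded. Every torus
orbit in $U=\{x_1\ne0\}$ has $o$ in its closure. Hence the support does not meet
$U$. The orthogonal idempotents $f_j/x_1^n$ thus define a ring isomorphism
$k^d\simeq A$ in $\cK(U)$.

By Lemma~\ref{lem:grading}\,(a), the same holds over every translate of $U$
under $B(k)$. These translates are the complements of the hyperplanes that miss
$o$, and they cover $\cP(G)$. By Remark~\ref{rem:mod}, the map $Y_A\to\cP(G)$ is
a $d$-sheeted covering for the Zariski topology. Since $\cP(G)$ is irreducible,
this covering is trivial. So $A=A_1\times\cdots\times A_d$, where each unit map
$k\to A_j$ is invertible locally on $\cP(G)$, hence invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
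Grade $M$ as in Lemma~\ref{lem:grading}. By Proposition~\ref{prop:Gar} we have
$M=k^d\oplus F$ over $\Ga$, with $k^d$ in degree zero and $F$ free. Let $i$ be
the lowest degree occurring in $M$, and suppose that $i<0$. Then $M_i$ is the
lowest component of $F$. So the $G$-linear map
\[
M_i\otimes k\Ga\longrightarrow M
\]
is injective. Its source is a projective $kG$-module by
Lemma~\ref{lem:grading}\,(c), so it is a direct summand of $M$. This contradicts
the choice of $M$. The same argument for the dual module shows that $M$ has no
component of positive degree.

Thus $M=M_0$, and $\Ga$ acts trivially on $M$. By Lemma~\ref{lem:infl}, $A$ is a
commutative separable $k$-algebra with an action of $G$. Such an algebra has the
form $k^X$, and its automorphism group scheme is the constant group of
permutations of $X$.
\end{proof}

\section{The case of the general group scheme}\label{se:general}

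The following statement contains the Main Theorem.

\begin{Thm}\label{thm:main}
Let $G$ be a finite group scheme over any field $k$ of characteristic $p$.
\begin{enumerate}[\rm(a)]
\item If $G^0$ is not of multiplicative type, then the category of finite
\'etale $k$-algebras with a $G$-action is equivalent to the category of tt-rings
in $kG\stmod$, by the obvious functor.
\item If $G^0$ is of multiplicative type, then inflation is an equivalence from
the tt-rings in $k(G/G^0)\stmod$ to those in $kG\stmod$.
\end{enumerate}
\end{Thm}

We return to an algebraically closed field for the preparations. Until
Proposition~\ref{prop:mult}, we assume that $G^0$ is not of multiplicative type.
Equivalently, $G$ contains a copy of $\alpha_p$ \cite[IV, \S\,3, 3.7]{DG}. So
$\fg=\Lie G$ is not a torus. We put $W=W(\fg)$. A point $y\in W$ determines a
subgroup $Z_y\simeq\alpha_p$, with group algebra $k[y]\subseteq kG$.

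\begin{Def}\label{def:S}
Call a subgroup $H\le G$ \emph{additive} if $kH$ is commutative and
$\lambda^p=0$ for all $\lambda$ in its augmentation ideal. This means that $H$
is commutative and killed by the Verschiebung. Equivalently, $H$ is a product of
groups of the form $\Ga$ and $\bbZ/p$ \cite[IV, \S\,3, no.\,6]{DG}.

Let $S$ be the set of pairs $s=(y,H_s)$, where $y\in W$ and $H_s$ is an additive
subgroup containing $Z_y$. The conditions on the subspace $kH_s\subseteq kG$ are
closed in the Grassmannian. So $S$ is a projective variety, which we take
reduced. It carries tautological finite flat subgroups $\cZ\le\cH\le G\times S$,
and $\pi$ acts on it by conjugation.
\end{Def}

\begin{Rem}\label{rem:S}
Theorem~\ref{thm:product} applies to every $H_s$. Moreover, every additive
subgroup $K$ is contained in some $H_s$. If $K^0\ne1$, take $H_s=K$. If $K^0=1$,
take $H_s=K\times Z_y$ with $y\in W(\fg^K)$, which exists by
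Proposition~\ref{prop:fixed}\,(a). By Remark~\ref{rem:supp}, the images of the
$\cP(H_s)$ contain all closed points of $\cP(G)$.
\end{Rem}

Now fix a tt-ring $A$ in $kG\stmod$. For a finitely generated commutative
$k$-algebra $R$ and a finite flat subgroup $\cH'\le G_R$, put
\[
\Lambda_{\cH'}=\Hom_{R\cH'}(RG,R)\qquad\text{and}\qquad
A(\cH')=\Hh^0(G,A\otimes\Lambda_{\cH'}).
\]
The algebra $\Lambda_{\cH'}$ is the coordinate ring of $G_R/\cH'$. It is an
$RG$-lattice and its formation commutes with base change, because $RG$ is
projective over $R\cH'$. An inclusion of subgroups induces a restriction map on
the rings $A(-)$. If $\cH'$ is isomorphic to $K_R$ for a $k$-group $K$, then
Shapiro's lemma identifies $A(\cH')$ with $\Hh^0(K,A\otimes R)$, where $K$ acts
on $A\otimes R$ through this isomorphism. In particular $A(K)=\Hh^0(K,A)$ and
$A(K_R)=A(K)\otimes R$ for $K\le G$.

\begin{Lem}\label{lem:X}
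There is a finite $\pi$-set $X=X(A)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For every $\Spec R\to W$ of finite type, the corresponding subgroup
$\cZ_R$ satisfies $A(\cZ_R)=R^X$, compatibly with base change and with
conjugation by $\pi$.
\item For $s=(y,H_s)\in S$, restriction identifies $A(H_s)$ with the subring of
$H_s(k)$-invariant functions in $A(Z_y)=k^X$.
\item We have $X(A\otimes A')=X(A)\times X(A')$, and $X(k^{X'})=X'$ for every
finite $\pi$-set $X'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Locally on $\Spec R$ the tautological line bundle of $W$ is trivial, and then
$\cZ_R\simeq(\alpha_p)_R$. So $A$ restricts to a tt-ring in $R\alpha_p\stlat$.
By Propositions~\ref{prop:alpha} and~\ref{prop:rigid}, it becomes a finite
product of copies of the unit over the completion of $R$ at any maximal ideal.
Hence $A(\cZ_R)$ is a finite \'etale $R$-algebra with closed fibers $A(Z_y)$.
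Its formation commutes with base change, since a map of finite \'etale algebras
that is bijective on closed fibers is bijective.

We obtain a finite \'etale covering of $W$, on which $\pi$ acts by conjugation.
\emph{By Theorem~\ref{thm:nullcone} this covering is trivial.} Let $X$ be its
set of connected components. Then (a) holds, and (c) can be checked on any one
fiber. For (b), Theorem~\ref{thm:product} gives $A|_{H_s}\simeq k^{X'}$ for an
$H_s(k)$-set $X'$. Restricting to $Z_y$ identifies $X'$ with $X$, equivariantly
for $H_s(k)$. Then $A(H_s)$ is the ring of invariants by Lemma~\ref{lem:infl}.
\end{proof}

Let $T\subseteq X$ be a $\pi$-stable subset. For $s=(y,H_s)\in S$, let
$e_s\in A(H_s)$ be the idempotent that restricts to the characteristic function
$1_T$ on $Z_y$. Conjugation by $g\in\pi$ takes $e_s$ to $e_{gs}$. We want to
assemble the $e_s$ into an idempotent over $G$.

\begin{Lem}\label{lem:family}
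For every $\Spec R\to S$ of finite type, there is a unique idempotent
$e_R\in A(\cH_R)$ that specializes to $e_s$ at each closed point above $s$.
\end{Lem}

\begin{proof}
Restriction to $\cZ_R$ gives a finite morphism
$X\times\Spec R\to\Spec A(\cH_R)$. By Lemmas~\ref{lem:idem}\,(b)
and~\ref{lem:X}\,(b), on the fibers over a closed point above $s$ it is the
quotient map $X\to X/H_s(k)$. So the images of $T\times\Spec R$ and of its
complement are disjoint closed sets that cover $\Spec A(\cH_R)$. They define
$e_R$. Uniqueness follows from Lemma~\ref{lem:idem}\,(b).
\end{proof}

\begin{Lem}\label{lem:agree}
If $s,s'\in S$ and $K\le H_s\cap H_{s'}$, then $e_s|_K=e_{s'}|_K$.
\end{Lem}

\begin{proof}
We make two observations. First, if $Z_y\le H'\le H$ with $H$ additive, then
$e_{(y,H)}$ restricts to $e_{(y,H')}$ by definition. Second, $e_s|_K$ is
constant as $s$ runs through any connected family on which $K\le H_s$. Indeed,
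on an affine piece $\Spec R$ of the family, $e_R$ restricts to an idempotent of
$A(K)\otimes R$, and such an idempotent is locally constant.

Let $s=(y,H)$. Suppose that $K^0\ne1$, and fix $y_0\in\bbP(\Lie K)$. The
projective space $\bbP(\Lie H)$ is contained in $W$, because $H$ is additive.
Moving $y$ to $y_0$ inside it, we find
$e_s|_K=e_{(y_0,H)}|_K=e_{(y_0,K)}$. This does not depend on $s$.

Suppose that $K^0=1$. Then $y\in W(\fg^K)$ and
$e_s|_K=e_{(y,K\times Z_y)}|_K$. The pairs $(y,K\times Z_y)$ form a family over
$W(\fg^K)$, which is connected by Theorem~\ref{thm:nullcone}. So again the
result does not depend on $s$.
\end{proof}

\begin{Prop}\label{prop:glue}
There is an idempotent $\epsilon\in\Hh^0(G,A)$ that restricts to $1_T$ on every
$Z_y$.
\end{Prop}

\begin{proof}
Choose a finite affine open cover $(U_i)$ of $S$. Let $\cR$ be the ordered
\v Cech complex of the coherent sheaf of $G$-algebras $\Lambda=\Lambda_\cH$,
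with its cup product. It is a bounded differential graded $G$-algebra, and its
cohomology is finite dimensional because $S$ is projective. We view $\cR$ in the
quotient of the bounded derived category of all $kG$-modules by the bounded
complexes of projectives, that is, in the big stable category. There it is a
ring-object, and it is isomorphic to an object of $kG\stmod$.

For $s\in U_i$, evaluation at the base point of $G/H_s$ gives an $H_s$-linear
chain map $\cR\to\Lambda(U_i)\to k$, which retracts the unit. So
$\supp\cR=\cP(G)$ by Remark~\ref{rem:S}.

The filtration of $\cR$ by \v Cech degree is finite and multiplicative. It gives
a multiplicative spectral sequence
\[
E_1^{a,b}=\Hh^b(G,A\otimes\cR^a)\Longrightarrow\Hh^{a+b}(G,A\otimes\cR).
\]
The idempotents of Lemma~\ref{lem:family} on the $U_i$ agree on overlaps, by
uniqueness. So they form an idempotent $0$-cocycle $e_0\in E_1^{0,0}$, which is
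central in $E_1$. The Leibniz rule gives $(1-2e_0)\,d_re_0=0$ for each $r$, so
$e_0$ is a permanent cycle. The edge map $\Hh^0(G,A\otimes\cR)\to E_1^{0,0}$ has
nilpotent kernel. Hence $e_0$ lifts to an idempotent $e\in\Hh^0(G,A\otimes\cR)$.
Multiplication by $e$ and by $1-e$ gives a decomposition of $A$-modules
\[
A\otimes\cR=N_1\oplus N_2.
\]

We claim that $N_1\otimes_AN_2=0$. This module is the image of multiplication by
the idempotent $f=e\otimes(1-e)$ of $\Hh^0(G,A\otimes\cR\otimes\cR)$, so we must
show that $f=0$. The edge map again has nilpotent kernel. So it is enough to see
that $f$ vanishes in each $\Hh^0(G,A\otimes\Lambda(U_i)\otimes\Lambda(U_j))$. By
Lemma~\ref{lem:idem}\,(b) over $U_i\times U_j$, this can be checked at closed
points $(s,s')$, that is, in
\[
\Hh^0\big(G,\,A\otimes\cO(G/H_s\times G/H_{s'})\big).
\]
The $G$-orbits of the closed points of the finite scheme $G/H_s\times G/H_{s'}$
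are disjoint closed subschemes, and their union is defined by a nilpotent
$G$-stable ideal. By Lemma~\ref{lem:idem}\,(a), it is enough to check on each
orbit. Each orbit contains a point $(1,g)$ with $g\in\pi$, and is then $G/K$ for
$K=H_s\cap H_{gs'}$. The image of $f$ in $A(K)$ is $e_s|_K\,(1-e_{gs'}|_K)$,
which is zero by Lemma~\ref{lem:agree}. This proves the claim.

So the closed subsets $\supp N_1$ and $\supp N_2$ of $Y_A$ are disjoint. Their
union is $\varphi^{-1}(\supp\cR)=Y_A$. Remark~\ref{rem:mod} now provides an
idempotent $\epsilon\in\Hh^0(G,A)$ that acts as $1$ on $N_1$ and as $0$ on
$N_2$. Its image in $\Hh^0(G,A\otimes\cR)$ is therefore $e$. So $\epsilon$
restricts to $e_s$ on $H_s$, and to $1_T$ on $Z_y$.
\end{proof}

\begin{Prop}\label{prop:perm}
The tt-ring $A$ is isomorphic to $k^X$, where $X=X(A)$.
\end{Prop}

\begin{proof}
Apply Proposition~\ref{prop:glue} to the tt-ring $A\otimes k^X$ and to the
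diagonal in $X(A\otimes k^X)=X\times X$. We get a factor $D$ of $A\otimes k^X$
such that the ring maps $A\to D\leftarrow k^X$ are invertible on every $Z_y$. On
each $H_s$ these maps are induced by maps of finite sets, by
Theorem~\ref{thm:product} and Lemma~\ref{lem:infl}. Restriction to $Z_y$ shows
that those maps of sets are bijective. So the two cones are projective over
every $H_s$. By Remark~\ref{rem:S} they have empty support, and so they vanish.
\end{proof}

It remains to deal with the other kind of identity component.

\begin{Prop}\label{prop:mult}
Suppose that $G^0$ is of multiplicative type. If a module $M$ without projective
summands represents a tt-ring $A$, then $G^0$ acts trivially on $M$.
\end{Prop}

\begin{proof}
The characters of $G^0$ form a finite abelian $p$-group $\Gamma$, and
$M=\bigoplus_{\chi\in\Gamma}M_\chi$. The sum of the weight spaces in the
$\pi$-orbit of $\chi$ is a direct summand of $M$. It is projective if and only
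if $M_\chi$ is projective over the stabilizer $\pi_\chi$. Suppose that
$M_\chi\ne0$ for some $\chi\ne0$. Then we can choose a minimal subgroup
$P\le\pi_\chi$ over which $M_\chi$ is not projective.

Let $\cQ$ be the quotient of $kP\mmod$ by the maps that factor through sums of
modules induced from proper subgroups. Restriction is a tensor functor
$kG\stmod\to\cQ$. The weights not fixed by $P$ contribute induced modules, so
the image of $A$ is the graded ring $\bigoplus_{\psi\in\Gamma^P}M_\psi$. By
Lemma~\ref{lem:der}\,(b), $M_\chi=0$ in $\cQ$. Thus $M_\chi$ is a summand of a
sum of modules induced from proper subgroups of $P$. It is projective over those
subgroups, so $M_\chi\otimes M_\chi^\vee\otimes M_\chi$ is projective over $P$.
But $M_\chi$ is a summand of this module, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now $k$ is arbitrary, with algebraic closure $\bar k$. Let $M$ be a module
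without projective summands that represents a tt-ring $A$. The absence of
projective summands means that $\soc(kG)M=0$. Since
$\soc(\bar kG)\subseteq\bar k\otimes\soc(kG)$, it also holds for
$\bar k\otimes M$.

In case (a), Proposition~\ref{prop:perm} shows that $\bar k\otimes M$ is stably
isomorphic to some $\bar k^X$. The latter has no projective summand, because it
is trivial on a copy of $\alpha_p$. So the two modules are isomorphic, and $G^0$
acts trivially on $M$. By Lemma~\ref{lem:infl}, the ring structure of $A$ and
the section $\sigma$ lift uniquely to $k(G/G^0)\mmod$, and so do ring maps
between tt-rings. Finally, the commutative separable ring-objects of
$k(G/G^0)\mmod$ are the finite \'etale algebras with a $G$-action, since $G^0$
acts trivially on any \'etale algebra.

In case (b), $G^0$ acts trivially on $M$ by Proposition~\ref{prop:mult}. As
$G^0$ is linearly reductive, $k(G/G^0)\mmod$ is a direct factor of $kG\mmod$. So
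inflation is fully faithful on stable categories, and the result follows.
\end{proof}

\section{The fundamental group of the support variety}\label{se:support}

The field $k$ is again algebraically closed.

\begin{Thm}\label{thm:support}
Let $G$ be a finite group scheme. If $\cP(G)$ is not empty, then it is simply
connected.
\end{Thm}

The link with tt-rings is the following construction, of the kind used in
\cite[\S\,9]{Mat}. For a homogeneous class $\zeta$ of positive even degree,
write $U_\zeta\subseteq\cP(G)$ for the affine open set with coordinate ring
$\HH^*(G,k)[\zeta^{-1}]_0$.

\begin{Lem}\label{lem:lift}
Let $Y\to\cP(G)$ be a finite \'etale covering. There is a tt-ring $A$ in
$kG\stmod$ with isomorphisms
$\Hh^*(G,A)[\zeta^{-1}]_0\simeq\cO(Y|_{U_\zeta})$, compatible with further
localization. If $Z\le G$ is isomorphic to $\alpha_p$ and $\cP(Z)$ maps to the
point $\xi\in U_\zeta$, then restriction identifies $\Hh^0(Z,A)$ with the ring
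of functions on the fiber $Y_\xi$.
\end{Lem}

\begin{proof}
We use the symmetric monoidal $\infty$-category underlying the big stable
category. It is the limit of its localizations over any finite cover of $\cP(G)$
by sets $U_\zeta$ and over their intersections \cite[\S\,3]{Mat}. The
endomorphisms of the unit over $U_\zeta$ form an $\mathbb E_\infty$-ring whose
$\pi_0$ is $\cO(U_\zeta)$. \'Etale algebras over an $\mathbb E_\infty$-ring are
equivalent to \'etale algebras over its $\pi_0$ \cite[Thm.\,7.5.0.6]{Lur}. So
$Y|_{U_\zeta}$ lifts functorially to a commutative algebra $A_\zeta$, which is
separable and is a retract of a finite sum of copies of the unit.

The $A_\zeta$ glue to a commutative algebra $A$. It is separable
\cite[Prop.\,6.3]{NP}, and it is dualizable, hence lies in $kG\stmod$. If
$\xi\in U_\zeta$, restriction to $Z$ factors through the localization to
$U_\zeta$. As $A_\zeta$ is a retract of a finite sum of copies of the unit, we
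get $\Hh^0(Z,A)=\cO(Y|_{U_\zeta})\otimes_{\cO(U_\zeta)}\Hh^0(Z,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
The variety $\cP(G)$ is connected by Remark~\ref{rem:mod} for $A=k$. Let
$Y\to\cP(G)$ be a finite \'etale covering of degree $d$. It is enough to write
$Y$ as a disjoint union of $d$ non-empty closed subsets.

Suppose that $G^0$ is not of multiplicative type. Let $A$ be the tt-ring of
Lemma~\ref{lem:lift}. By Proposition~\ref{prop:perm} we have $A\simeq k^X$, and
$X$ has $d$ elements. If $g\in\pi$ fixes $y\in W$, then $g$ acts on
$k^X=\Hh^0(Z_y,A)$. By Lemma~\ref{lem:lift} this ring is a quotient of some
$\Hh^*(G,A)[\zeta^{-1}]_0$, on which conjugation by $g$ is the identity. So $g$
acts trivially on $X$. By Proposition~\ref{prop:fixed}, this applies to all
elements of $\pi$ whose order is a power of $p$ or is prime to $p$. These
generate $\pi$. Hence $A\simeq k^d$, and its $d$ primitive idempotents decompose
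$Y$ as required.

Suppose that $G^0$ is of multiplicative type. Then $\cP(G)=\cP(\pi)$, and we can
argue directly. For a non-trivial elementary abelian $p$-subgroup $E\le\pi$, the
pull-back of $Y$ to the projective space $\cP(E)$ is trivial. Let $X_E$ be its
set of $d$ sheets. Inclusions and conjugations induce bijections between these
sets. An element of $N_\pi(E)$ acts trivially on $X_E$, because it has a fixed
point on $\cP(E)$.

Choose a Sylow $p$-subgroup $P$ and a central subgroup $C\le P$ of order $p$.
For $E\le P$, the inclusions $E\le EC\ge C$ identify $X_E$ with $X_C$. These
identifications are compatible with inclusions. They are also compatible with
conjugation by $g\in N_\pi(Q)$ whenever $E\le Q\le P$. To see this, let $C'$ be
the largest elementary abelian subgroup of the center of $Q$. Then $g$ acts
trivially on $X_{C'}$, and we use the inclusions $E\le EC'\ge C'$. By Alperin's
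fusion theorem~\cite{Alp}, the identifications are thus compatible with all
conjugations between subgroups of $P$.

By Quillen's theorem~\cite{Qui71}, the set of closed points of $\cP(\pi)$ is the
colimit of those of the $\cP(E)$, along inclusions and conjugations. Hence, as
$x$ runs through $X_C$, the images in $Y$ of the sets
$\coprod_{E\le P}\cP(E)\times\{x\}$ are pairwise disjoint. They are closed and
non-empty, and they cover $Y$.
\end{proof}

\end{document}
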